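# An elementary proof of the realization theorem for division algebras graded by a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff, Haile and Karasik proved that every extension of finite groups with abelian kernel, together with an invariant alternating bicharacter on the kernel and a positive integer, is realized by a grading on a division algebra finite-dimensional over its center. Their proof rests on the zero-divisor theorem that follows from Moody's induction theorem in K-theory. We give a short proof from textbook algebra, valid over any field containing the values of the bicharacter.

## 1. The theorem

Let $G$ be a finite group with identity $e$. A division algebra $D$ over a field $k$ is *faithfully $G$-graded* if $D=\bigoplus_{g\in G}D_g$, where the $D_g$ are nonzero $k$-subspaces and $D_gD_{g'}\subseteq D_{gg'}$. Then $D_e$ is a division algebra, and conjugation by nonzero homogeneous elements defines an action of $G$ on its center $Z(D_e)$. For any $G$-graded ring $A$ and subgroup $P\le G$, write $A_P=\bigoplus_{g\in P}A_g$.

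Let $H$ be an abelian normal subgroup of $G$. An *invariant alternating bicharacter* is a map $\phi:H\times H\to k^\times$ that is multiplicative in each variable and satisfies
$$\phi(h,h)=1,\qquad \phi(ghg^{-1},gh'g^{-1})=\phi(h,h')\qquad(h,h'\in H,\ g\in G).$$
It is *nondegenerate* if $\phi(h,h')=1$ for all $h\in H$ implies $h'=e$.

A faithfully $G$-graded division algebra $D$, finite-dimensional over its center, *realizes* $(G,H,\phi,d)$ if:

- **(R1)** $D_e$ has dimension $d^2$ over its center $L$.
- **(R2)** The kernel of the action of $G$ on $L$ is $H$.
- **(R3)** If $h,h'\in H$, and $a\in D_h$ and $b\in D_{h'}$ centralize $D_e$, then $ab=\phi(h,h')\,ba$.

**Theorem.** *Let $G$ be a finite group, $H$ an abelian normal subgroup, $k$ any field, $\phi:H\times H\to k^\times$ an invariant alternating bicharacter, and $d$ a positive integer.*

*(a) Some division algebra over $k$ realizes $(G,H,\phi,d)$.*

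*(b) If $\phi$ is nondegenerate, then $Z(D)\subseteq D_e$ for every realization $D$.*

This contains the main theorem of Aljadeff, Haile and Karasik [1, Theorem 1.8]. Their data are a class $[\beta]\in H^2(Q,H)$, an element of $\operatorname{Hom}(M(H),\mu_{\exp H})^Q$, and $d$. The class $[\beta]$ specifies the extension $1\to H\to G\to Q\to1$. The Schur multiplier $M(H)$ is $H\wedge H$, so the second datum is an invariant alternating bicharacter.

By (R1), (R2) and the Skolem–Noether theorem, each $D_h$ with $h\in H$ contains an element $x_h\ne0$ that centralizes $D_e$. The invariant attached to $D$ in [1] is $h\wedge h'\mapsto x_hx_{h'}x_h^{-1}x_{h'}^{-1}$, and (R3) says that it equals $\phi$. Nondegeneracy is expressed in [1] by the equivalent condition that $\bigoplus_h Lx_h$ is central simple over $L$. Taking $k$ algebraically closed of characteristic zero therefore gives every assertion of [1, Theorem 1.8].

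## 2. Previous proofs and what is new

For $H=1$ and $d=1$, the theorem says that every finite group is the group of a crossed product division algebra. Rosset [10] constructed such algebras from free presentations. They are division algebras by a torsion-freeness theorem of Higman [6] and a zero-divisor theorem of Brown [3]; see [4, Remark 2.9].

In that special case one can instead show that the exponent of the algebra equals its degree. That criterion does not cover the general case. For example, if $G=H=(\mathbb Z/p)^4$, $\phi$ is nondegenerate and $d=1$, a realization has degree $p^2$ and exponent $p$.

Cuadra and Etingof [4] determined which finite groups faithfully grade a division algebra of given degree whose center contains an algebraically closed field of characteristic zero. They do not prescribe $\phi$, and they use an existence theorem of Fein, Saltman and Schacher. The later work [2] treats *graded-division* forms, in which only nonzero homogeneous elements need be invertible.

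To my knowledge, the only previous proof of the full theorem is that of [1, §3]. It uses Hopf's formula to build a 2-cocycle on a quotient of a free group, and Higman's theorem to show that this quotient is torsion-free. Its decisive step is the theorem that a twisted group algebra of a torsion-free abelian-by-finite group is a domain. This is a consequence of Moody's induction theorem [9].

**The main new point** is that this step can be replaced by the short induction of §3.3, which uses a dimension count and a comparison of leading terms. The other steps also simplify.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Constructing the algebra | Hopf's formula and 2-cocycles | One family of commutation relations |
| Excluding zero divisors | Theorems of Higman and Moody | Induction on subgroups |
| Passing from $d=1$ to any $d$ | Symbol algebras, Brauer groups of rational extensions, a Hilbert twist | The case $d=1$ for $G\times\mathbb Z/d$ |

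As a by-product, the assumption of characteristic zero and the use of a primitive $d$-th root of unity both disappear.

For $d=1$, our algebra is essentially that of [1], presented differently. The use of a free group goes back to Rosset and Brown. The two devices combined in §3.3 are classical. Taking leading terms along a homomorphism to $\mathbb Z$ is due to Higman [5]. Reduction to Sylow subgroups is standard for division algebras and group rings; see, for example, [8].

None of these papers is used in the proof. We use Sylow's theorem, basic Galois theory, the Skolem–Noether theorem (only for the elements $x_h$ above), and the following textbook result.

**Nielsen–Schreier theorem.** *Let $U$ be a subgroup of the free group $F$ on a set $X$. There is a right transversal $T\ni1$ for $U$ in $F$ with the following property. If $\tau(w)\in T$ represents $Uw$, then the nontrivial elements $ts\,\tau(ts)^{-1}$, for $(t,s)\in T\times X$, are distinct and form a free basis of $U$.*

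## 3. Proof

Sections 3.1–3.3 prove (a) for $d=1$.

### 3.1. A graded ring

Let $F$ be the free group on symbols $s_g$, $g\in G$. Let $w\mapsto\bar w$ be the homomorphism $F\to G$ that sends $s_g$ to $g$. For $P\le G$, let $F_P$ be the preimage of $P$. It is a free group of finite rank.

For $x,y\in F_H$ put
$$r(x,y)=xy-\phi(\bar x,\bar y)\,yx\ \in kF .$$
Since $\phi$ is invariant, $w\,r(x,y)\,w^{-1}=r(wxw^{-1},wyw^{-1})$ for all $w\in F$. Hence the elements $r(x,y)w$ span a two-sided ideal $J$ of the group algebra $kF$. Define
$$R=kF/J,$$
and use the same letter for an element of $F$ and its image in $R$.

Give $w\in F$ the degree $\bar w$. Since $H$ is abelian, $r(x,y)w$ is homogeneous of degree $\bar x\bar y\bar w$. So $R$ is $G$-graded, and for $H\le P\le G$ we have
$$R_P=kF_P\,\big/\operatorname{span}_k\{\,r(x,y)w:\ x,y\in F_H,\ w\in F_P\,\}.\tag{1}$$

**The ring $R_H$ is a domain.** Let $y_1,\dots,y_m$ be the basis of $F_H$ given by the Nielsen–Schreier theorem, with transversal $T$. Put $q_{ij}=\phi(\bar y_i,\bar y_j)$, so that $q_{ii}=q_{ij}q_{ji}=1$. As $\phi$ is multiplicative in each variable, the relations $r(y_i,y_j)=0$ imply all the relations $r(x,y)=0$. Thus (1) gives
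$$R_H=k\langle y_1^{\pm1},\dots,y_m^{\pm1}\rangle\,/\,(y_iy_j-q_{ij}y_jy_i).$$
This is an iterated skew Laurent polynomial ring over $k$, in which $y_i$ acts on the earlier variables by $y_j\mapsto q_{ij}y_j$. So it is a domain, and the monomials $y_1^{a_1}\cdots y_m^{a_m}$ form a $k$-basis.

**The group $G$ acts on $R_e$ with kernel $H$.** The ring $R_e$ is spanned by the words $w$ with $\bar w=e$. Since $\phi(h,e)=1$, it is central in $R_H$. Hence $R_e$ is a commutative domain, and conjugation defines an action of $F/F_H=G/H$ on it.

For $t\in T$ we have $\tau(ts_e)=t$. The elements $ts_et^{-1}$, $t\in T$, are therefore distinct variables among the $y_i$. So every $t\neq1$ in $T$ moves $s_e\in R_e$, and $G/H$ acts faithfully.

### 3.2. Localization

Each $s_g$ is a unit of $R$, so $R=\bigoplus_g R_es_g$ is a free left $R_e$-module. Let $\Sigma$ be the set of nonzero $G$-fixed elements of $R_e$. These elements are central in $R$ and are not zero divisors. Put
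$$D=\Sigma^{-1}R\ \supseteq R .$$
Every nonzero $a\in R_e$ divides $\prod_{g\in G}g(a)\in\Sigma$. Hence $L=\Sigma^{-1}R_e$ is the field of fractions of $R_e$, and $D$ is $G$-graded with $D_g=Ls_g$ and $D_e=L$.

The group $G$ acts on $L$ with kernel $H$. The fixed field $L^G$ is central in $D$, and $L/L^G$ is finite, so $D$ is finite-dimensional over $L^G$. Since $H$ acts trivially on $L$, the relation $r(s_h,s_{h'})=0$ gives
$$ab=\phi(h,h')\,ba\qquad(h,h'\in H,\ a\in D_h,\ b\in D_{h'}).\tag{2}$$
So $D$ realizes $(G,H,\phi,1)$, provided it is a division ring.

### 3.3. The algebra is a division ring

**Proposition.** *For every subgroup $P$ with $H\le P\le G$, the ring $D_P$ is a division ring.*

*Proof.* The algebra $D_P=\Sigma^{-1}R_P$ is finite-dimensional over $L^G$, so it is a division ring whenever $R_P$ is a domain. This settles the case $P=H$. We proceed by induction on $n=[P:H]$, and assume $n>1$.

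*Case 1: $n$ is not a prime power.* The ring $D_P$ has dimension $n$ as a left vector space over the division ring $D_H$. Let $V$ be a nonzero left ideal of $D_P$, and let $S/H$ be any Sylow subgroup of $P/H$. Then $S\ne P$, so $D_S$ is a division ring by induction, and
$$\dim_{D_H}V=[S:H]\cdot\dim_{D_S}V .$$
As this holds for every Sylow subgroup, $n$ divides $\dim_{D_H}V$. Hence $V=D_P$. A nonzero ring with no proper nonzero left ideal is a division ring.

*Case 2: $n$ is a power of a prime $p$.* The nontrivial $p$-group $P/H$ has a quotient of order $p$. So there is a surjective homomorphism $\chi:P\to\mathbb Z/p$ whose kernel $N$ contains $H$. By induction, $D_N$ is a division ring. Because $F_P$ is free, there is a homomorphism
$$\delta:F_P\to\mathbb Z\qquad\text{with}\qquad\delta(w)\equiv\chi(\bar w)\pmod p .$$
The two words $xyw$ and $yxw$ in $r(x,y)w$ have the same value under $\delta$. By (1), $\delta$ therefore defines a $\mathbb Z$-grading on $R_P$. Its degree-zero part lies in $R_N$, since $\delta(w)=0$ implies $\bar w\in N$.

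Let $a\in R_P$ be nonzero and homogeneous for this grading, and choose a word $w\in F_P$ of the same degree. Then $aw^{-1}$ is a nonzero element of the division ring $D_N$, so $a$ is invertible in $D_P$.

It follows that the highest-degree components of any two nonzero elements of $R_P$ have nonzero product. That product is the highest-degree component of the product of the two elements. So $R_P$ is a domain, and $D_P$ is a division ring. ∎

Taking $P=G$ proves (a) for $d=1$.

### 3.4. Arbitrary $d$

Let $C$ be a cyclic group of order $d$. The subgroup $H=H\times1$ is normal in $G\times C$, and $\phi$ is invariant under $G\times C$. Apply the case $d=1$ to this group. We obtain a division algebra $B=\bigoplus B_{(g,c)}$, finite-dimensional over its center and satisfying (2). Its identity component is a field $E$, on which $G\times C$ acts with kernel $H\times1$.

An element of $B$ centralizes $E$ if and only if all its homogeneous components do. Hence
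$$\text{the centralizer of $E$ in $B$ is }\ \bigoplus_{h\in H}B_{(h,1)}.\tag{3}$$
Now let $D$ be the algebra $B$ with the faithful $G$-grading $D_g=\bigoplus_{c\in C}B_{(g,c)}$. We check the three conditions.

**(R1).** By (3), the center of $D_e$ lies in $E$, so it is the fixed field $L=E^C$. Since $C$ acts faithfully on $E$, the extension $E/L$ is Galois with group $C$. Thus $\dim_LD_e=d\,[E:L]=d^2$.

**(R2).** The group $H$ acts trivially on $L$. Conversely, suppose $g\in G$ acts trivially on $L$. Then $(g,1)$ acts on $E$ as some element $c$ of $\operatorname{Gal}(E/L)=C$. So $(g,c^{-1})\in H\times1$, and $g\in H$.

**(R3).** By (3), an element of $D_h$ that centralizes $D_e$ lies in $B_{(h,1)}$. So (R3) follows from (2) for $B$.

This proves (a).

### 3.5. The center

Let $D$ be any realization, with $\phi$ nondegenerate, and let $z=\sum_g z_g$ be central, where $z_g\in D_g$. Comparing homogeneous components shows that each $z_g$ centralizes $D_e$. By (R2), $z_g=0$ unless $g\in H$.

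For $h\in H$, take $0\neq x_h\in D_h$ centralizing $D_e$, as in §1. By (R3),
$$z=x_hzx_h^{-1}=\sum_{g\in H}\phi(h,g)\,z_g .$$
So $z_g\neq0$ forces $\phi(h,g)=1$ for all $h\in H$, and hence $g=e$. Thus $z\in D_e$, which proves (b). ∎

**Remark.** One cannot replace §3.3 by a single ordering of the monomials. The ring $R$ is a twisted group algebra of $F/[F_H,F_H]$, a Bieberbach group with holonomy group $G/H$. Such a group is not left-orderable when its holonomy group is not solvable [7]. Case 1 avoids this obstruction, since it leaves only $p$-groups for the leading-term argument.
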